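\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A Sharp Form of Skriganov's Counting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Technau and Widmer, extending work of Skriganov, estimated the number of
points of a lattice $\Gamma\subseteq\IR^n$ in an aligned box in terms of the
function $\nu(\Gamma^\perp,\cdot)$. We improve their error term and determine,
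in every dimension and up to a constant factor, its optimal dependence on
$\nu$. The coefficient of the $(n-1)$-st power of the logarithm is
$\nu^{-1}(\log\frac1\nu)^{n/p-n}(\log\log\frac1\nu)^{p-2}$, where $p$ is the
least prime factor of $n$. For $n\le4$ we show that this is also the optimal
constant in Skriganov's bound for admissible lattices.
\end{abstract}
\maketitle

\section{Introduction}

This article has three aims. The first is to sharpen the counting theorem of
Technau and Widmer \cite[Thm.~1]{TW}, which extends Skriganov's theorem
\cite[Thm.~6.1]{Sk98} to inhomogeneously expanding boxes. The second is to
show that the new error term depends on the lattice in the best possible way.
The third is to study the same question for admissible lattices.

We use the notation of \cite{TW}. Unless we say otherwise, implied constants
depend only on $n\ge2$. Put $\Nm(x)=|x_1\cdots x_n|$. For a unimodular lattice
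$\Gamma\subseteq\IR^n$ and $\rho>\gamma_n^{1/2}$, where $\gamma_n$ is the
Hermite constant, let
\[
\nu(\Gamma,\rho)=\min\{\Nm(x):x\in\Gamma,\ 0<\|x\|_2<\rho\}\le1 .
\]
The lattice is \emph{weakly admissible} if this is always positive, and
\emph{admissible} if $\Nm(\Gamma)=\inf_\rho\nu(\Gamma,\rho)>0$. An aligned box
is a set $B=\mathcal T[0,1]^n+y$ with
$\mathcal T=\mathrm{diag}(t_1,\dots,t_n)$ and $t_i>0$, and we put
$T=(\vol B)^{1/n}/\min_it_i$. For any lattice $\Gamma$ we write $\Gamma^\perp$
for its dual, and
\[
\E(\Gamma,B)=\#(\Gamma\cap B)-\vol B/\det\Gamma .
\]
For unimodular $\Gamma$ with weakly admissible dual, Technau and Widmer proved
\begin{equation}\label{TW}
\E(\Gamma,B)\ll\frac1{\nu(\Gamma^\perp,\max\{\gamma_n,T\})}
\left(\frac{(\vol B)^{1-1/n}}{\sqrt\rho}
+\frac{R^{n-1}}{\nu(\Gamma^\perp,2^RT)}\right),
\end{equation}
where $R=n^2+\log(\rho^n/\nu(\Gamma^\perp,\rho T))$.

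Throughout, $p$ is the least prime factor of $n$, and $k=n/p$. For
$0<\nu\le1$ put $\ell=3+\log(1/\nu)$ and
\[
\Phi(\ell)=\ell^{k-1}(\log\ell)^{p-2},\qquad
F_n(\nu)=\frac{\Phi(\ell)}{\nu\,\ell^{n-1}}
=\frac{(\log\ell)^{p-2}}{\nu\,\ell^{\,n-n/p}} .
\]

\begin{thm}\label{main}
Let $\Gamma\subseteq\IR^n$ be a unimodular lattice, $B$ an aligned box, and
$\rho>\gamma_n^{1/2}$. Suppose $0<\nu\le\nu(\Gamma^\perp,\rho T)$, and put
$R=n^2+\log(\rho^n/\nu)$. Then
\[
|\#(\Gamma\cap B)-\vol B|\ll\frac{(\vol B)^{1-1/n}}{\rho}+F_n(\nu)R^{n-1}.
\]
\end{thm}

Compared with \eqref{TW}, the factor in front has disappeared, $\sqrt\rho$ has
become $\rho$, and the radius $2^RT$ has shrunk to $\rho T$. In addition,
$1/\nu$ is replaced by the smaller function $F_n(\nu)$. Our second result shows
that this function is exactly the right one, including its iterated logarithm.

\begin{thm}\label{sharp}
Let $n\ge2$. There is $c=c(n)>0$ such that for every sufficiently large
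$\Delta$ there are a unimodular lattice $\Gamma\subseteq\IR^n$ with weakly
admissible dual, an aligned box $B$, and $\rho>\gamma_n^{1/2}$, for which
$\nu=\nu(\Gamma^\perp,\rho T)$ satisfies
\[
\nu\asymp\Delta^{-1},\qquad
\frac{(\vol B)^{1-1/n}}\rho\le\nu^{c-1},\qquad
|\E(\Gamma,B)|\gg F_n(\nu)R^{n-1}.
\]
\end{thm}

Since $F_n(\nu)R^{n-1}\ge1/\nu$, every function that can replace $F_n$ in
Theorem~\ref{main} is therefore $\gg F_n(\nu)$ for all small $\nu$.

Let us mention the closest earlier work. Bounds of the shape $R^{n-1}/\nu$ are
known in related settings. One follows from Bykovskii's estimate \cite{By} for
the discrepancy of Korobov point sets in terms of relative minima. Another was
recently proved by Skriganov \cite{Sk26} for the lattice sums attached to
multiplicatively approximable vectors. For $n=2$ the saving of a factor $\ell$
is familiar from continued fractions, cf.\ \cite[Ch.~2, \S3]{KN}. The exponent
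$n-n/p$ occurs in Silverman's inequality \cite{Si}, which extends work of
Remak and shows that a totally real field of degree $n$ and discriminant $D$
has regulator $\gg(\log D)^{n-n/p}$. Our main new tool,
Proposition~\ref{orbit}, can be viewed as an analogue of this inequality for
lattices without any algebraic structure. Widmer \cite{Wi} obtained
complementary estimates in terms of $\nu(\Gamma,\cdot)$.

Now let $\Gamma$ be admissible. Skriganov \cite{Sk94} showed that
$\Gamma^\perp$ is then admissible too, and that
$\E(\Gamma,B)\ll_\Gamma(\log(2+\vol B))^{n-1}$. Taking $\rho=n+\vol B$ in
Theorem~\ref{main} makes the dependence on $\Gamma$ explicit.

\begin{cor}\label{adm}
If $\Gamma$ is unimodular and admissible, and $\nu=\Nm(\Gamma^\perp)$, then
every aligned box $B$ satisfies
\[
\E(\Gamma,B)\ll F_n(\nu)\Bigl(\log\frac{2+\vol B}{\nu}\Bigr)^{n-1}.
\]
\end{cor}

Levin \cite{Le} proved that the exponent $n-1$ is optimal for each lattice
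coming from a totally real field. Our last result concerns the constant.

\begin{thm}\label{periodic}
Let $n\ge2$. There are $C=C(n)$ and a sequence of admissible unimodular
lattices $\Gamma\subseteq\IR^n$ with $\nu=\Nm(\Gamma^\perp)\to0$ such that, for
every $t\ge\nu^{-C}$, some aligned box $B$ with side lengths in $[t,4t]$
satisfies
\[
|\E(\Gamma,B)|\gg
\begin{cases}
F_n(\nu)(\log t)^{n-1}&\text{if }n\le4,\\
F_n(\nu)(\log t)^{n-1}/\Phi(\ell)&\text{if }n\ge5.
\end{cases}
\]
\end{thm}

Thus Corollary~\ref{adm} is sharp for $n\le4$, and for prime $n$ it is sharp
up to $(\log\log\frac1\nu)^{n-2}$. The examples for Theorem~\ref{sharp} have
$R\asymp\ell$. For $n\ge5$ we do not decide whether the factor $\Phi(\ell)$ is
still needed when $R/\ell\to\infty$.

\section{A truncated Poisson formula}\label{sec2}

We write $\|\cdot\|$ for the maximum norm, $\one=(1,\dots,1)$, and
$\tr m=m_1+\dots+m_n$ for $m\in\IR^n$. Let $\delta_m$ be the diagonal matrix
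with entries $2^{(\tr m)/n-m_i}$. It has determinant $1$ and depends only on
$m$ modulo $\IR\one$. For a discrete subgroup $W\subseteq\IR^n$ put
\[
\mu(W,m)=\min\{\|\delta_mw\|:w\in W\setminus\{0\}\},
\]
with $\mu(\{0\},m)=\infty$.

In this section $\Lambda$ is a lattice of determinant $V$. We assume that
$X=2^J>0$, that $0<Z\le V$, and that
\begin{equation}\label{H}
\Nm(\gamma)\ge Z\quad\text{for all $\gamma\in\Lambda$ with }0<\|\gamma\|\le X.
\end{equation}
Put $\Delta=V/Z$, $s(m)=\tr m-\log_2Z$ and $\mu(m)=\mu(Z^{-1/n}\Lambda,m)$.
Let $N(m)$ be the number of non-zero points of $\Lambda$ in
$\Pi_m=\prod_i[-2^{m_i},2^{m_i}]$, and let
\[
G(m)=\sup_{y\in\IR^n}\sum_{x\in\Lambda^\perp}
\prod_{i=1}^n(1+2^{m_i}|x_i-y_i|)^{-2}.
\]
Note that $G$ is non-increasing in each variable.

\begin{lem}\label{boxes}
Suppose $m_i\le J$ for all $i$, and $s=s(m)\le\log_2\Delta$. If $s<0$, then
$N(m)=0$. If $s\ge0$, then $\mu(m)\ge1$ and $N(m)\ll2^{s-s/n}/\mu(m)$. In both
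cases $G(m)\ll\Delta(2^{-s}+2^{-s/n})$.
\end{lem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Lambda$ with
respect to $\Pi_m$, so that $\lambda_1=2^{-s/n}\mu(m)$. If $\lambda_1>1$, then
$N(m)=0$ and $\mu(m)>2^{s/n}$. Suppose $\lambda_1\le1$. Then \eqref{H} gives
$Z\le\lambda_1^n2^{\tr m}$, that is $\mu(m)\ge1$, and hence $s\ge0$. By
Minkowski's second theorem $\lambda_n^n\gg V2^{-\tr m}\ge1$. Therefore
\[
N(m)\ll\prod_i\max\{1,\lambda_i^{-1}\}\ll\lambda_1^{1-n}\le2^{s-s/n}/\mu(m).
\]
Finally, with $f(x)=(\sin\pi x)^2/x^2$ we have
$(1+|x|)^{-2}\ll f(x)+f(x-\frac12)$, and $\widehat f$ is supported in
$[-1,1]$. Poisson summation gives $G(m)\ll V2^{-\tr m}(1+N(m))$, which implies
the last claim.
\end{proof}

Now assume moreover that $J$ is a positive integer and that $X\le Z$. Like
Skriganov \cite{Sk94,Sk98}, we use a dyadic decomposition. Fix a smooth even
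function $\phi$, non-increasing on $[0,\infty)$, equal to $1$ on
$[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\phi_0=\phi$ and
$\phi_j(\xi)=\phi(2^{-j}\xi)-\phi(2^{1-j}\xi)$ for $j\ge1$. The latter
function is non-negative and supported in $2^{j-2}\le|\xi|\le2^j$. Let
\[
\MM=\{m\in\{0,\dots,J\}^n:2^{\tr m}\le V\},\qquad
\Omega(\xi)=\sum_{m\in\MM}\prod_{i=1}^n\phi_{m_i}(\xi_i).
\]

\begin{prop}\label{poisson}
For every aligned box $B$ with side lengths at most $2$,
\[
\E(\Lambda^\perp,B)=V\sum_{\gamma\in\Lambda\setminus\{0\}}
\Omega(\gamma)\widehat{1_B}(\gamma)
+O\Bigl(\frac VX+J^{n-1}\Delta^{1-1/n}\Bigr).
\]
\end{prop}

\begin{proof}
Write $B=I_1\times\dots\times I_n$. Let $f_{i,j}$ be the function with Fourier
transform $\phi_j\widehat{1_{I_i}}$, and let
$g_{i,j}=1_{I_i}-\sum_{j'<j}f_{i,j'}$. Then
\begin{equation}\label{decay}
g_{i,j}(x)\ll\sum_{y\in\partial I_i}(1+2^j|x-y|)^{-2}.
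\end{equation}
This is clear for $j=0$. For $j\ge1$ it holds because $\sum_{j'<j}f_{i,j'}$ is
the convolution of $1_{I_i}$ with the kernel $2^{j-1}\widehat\phi(2^{j-1}x)$,
which has integral $1$ and decays rapidly. Hence every block
$f_{i,j}+\dots+f_{i,j'}=g_{i,j}-g_{i,j'+1}$ also obeys the bound
\eqref{decay}.

Put $f_m(x)=\prod_if_{i,m_i}(x_i)$. The difference
$1_B-\sum_{m\in\{0,\dots,J\}^n}f_m$ telescopes into $n$ products. The $i$-th
one has a factor $g_{i,J+1}$, and its other factors obey \eqref{decay} with
$j=0$. Its sum over $\Lambda^\perp$ is thus $\ll G(Je_i)\ll V/X$, by
Lemma~\ref{boxes}.

Next, fix $m_1,\dots,m_{n-1}$. The values $m_n\le J$ with $m\notin\MM$, if
there are any, form a block. Let $m$ correspond to its first element. Summed
over $\Lambda^\perp$, the block contributes $\ll G(m)$. Decreasing $m$ until
$2^{\tr m}=V$, we see from Lemma~\ref{boxes} that this is
$\ll\Delta^{1-1/n}$. There are $O(J^{n-1})$ blocks.

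It remains to apply Poisson summation to the Schwartz function
$\sum_{m\in\MM}f_m$, and to note that $\Omega(0)=1$.
\end{proof}

\section{Sums over diagonal orbits -- Proof of Theorem \ref{main}}

We equip $\IR^n/\IR\one$ with the norm $\osc m=\max_im_i-\min_im_i$. Balls and
diameters refer to this norm. A \emph{cell} is a bounded subset of
$\IR^n/\IR\one$ defined by inequalities $m_i-m_{i'}\le c_{ii'}$, and we
identify it with its preimage in $\IR^n$. Balls are cells, and so are
intersections of two cells. Cells are convex, and closed under the
coordinatewise maximum $\vee$ and minimum $\wedge$. For a cell $P$ we consider
the following variant of Skriganov's sum:
\[
S(W,P)=\sum_{m\in(P\cap\IZ^n)/\IZ\one}\frac1{\mu(W,m)} .
\]

\begin{prop}\label{orbit}
Let $W\subseteq\IR^n$ be a lattice of determinant $\Delta\ge1$, and let
$\ell=3+\log\Delta$. Let $P$ be a cell of diameter at most $r$ on which
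$\mu(W,\cdot)\ge1$. Then
\[
S(W,P)\ll(1+r/\ell)^{n-1}\Phi(\ell).
\]
\end{prop}

For a discrete subgroup $W$ of rank $j\ge1$, let $2^{h(m)}$ be the Euclidean
covolume of $\delta_mW$ in its span. The divisors of $n$ enter through the
next lemma.

\begin{lem}\label{cover}
Let $W$ have rank $j\ge1$, let $g=\gcd(j,n)$, and let $P$ be a cell of diameter
at most $r$ on which $\mu(W,\cdot)\ge1$. For $u\ge1$, the set
$P_u=\{m\in P:h(m)\le u\}$ is covered by $O((1+r/u)^{g-1})$ balls of radius
$u$.
\end{lem}

\begin{proof}
Let $w_1^T,\dots,w_n^T$ be the rows of an $n\times j$ basis matrix of $W$, and
put $A=\sum_i4^{-m_i}w_iw_i^T$. Then $h(m)=\frac jn\tr m+\frac12\log_2\det A$.
For $i\ne i'$ we have
\[
\partial_i\partial_{i'}\log\det A
=-(\log4)^2\,4^{-m_i-m_{i'}}(w_i^TA^{-1}w_{i'})^2\le0,
\]
and hence $h(m\vee m')+h(m\wedge m')\le h(m)+h(m')$. By Minkowski's first
theorem $h\ge-O(1)$ on $P$. Consequently,
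\begin{equation}\label{sub}
\max\{h(m\vee m'),h(m\wedge m')\}\le h(m)+h(m')+O(1)\qquad(m,m'\in P).
\end{equation}

We may assume $0\in P_u$, after replacing $W$ by some $\delta_mW$ and $P$ by
$P-m$. Let $\tau=Cu$ with a large constant $C$. Let $\mathcal F$ be the family
of non-empty proper subsets $I\subset\{1,\dots,n\}$ such that some $m\in P_u$
has $\min_{i\in I}m_i\ge\tau+\max_{i\notin I}m_i$. Normalise such an $m$ by
$\max_{i\notin I}m_i=0$. Then $(m\vee0)\wedge\tau\one=\tau\one_I$, where
$\one_I$ is the indicator vector of $I$. Applying \eqref{sub} a bounded number
of times, we get
\[
\tau\one_I\in P,\qquad h(\tau\one_I)\ll u
\]
for every intersection $I$ of members of $\mathcal F$, with a constant
independent of $C$.

We claim that $n$ divides $j\,\#I$ for each such $I$. Let $d_{I'}$ run through
the non-zero $j\times j$ minors of the basis matrix, indexed by their sets of
rows. By the Cauchy--Binet formula, $h(x\one_I)$ differs by $O(1)$ from
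\[
\max_{I'}\Bigl(\log_2|d_{I'}|+x\Bigl(\frac{j\,\#I}n-\#(I\cap I')\Bigr)\Bigr).
\]
This convex function of $x$ is $\ge-O(1)$ on $[0,\tau]$ and is $O(u)$ at both
ends. Its total variation on $[0,\tau]$ is therefore $O(u)$. If
$n\nmid j\,\#I$, then all its slopes have modulus at least $1/n$, so that
$\tau\ll u$. This is false for large $C$, and the claim follows.

By inclusion--exclusion, $n/g$ divides the size of every atom of the Boolean
algebra generated by $\mathcal F$. So there are at most $g$ atoms. If $i,i'$
lie in the same atom and $m\in P_u$, then $|m_i-m_{i'}|\le n\tau$. Indeed,
otherwise the ordered coordinates of $m$ would have a gap of length at least
$\tau$ between $m_i$ and $m_{i'}$. Thus $P_u$ lies within $O(u)$ of the space
of vectors that are constant on atoms. Modulo $\IR\one$ this space has
dimension at most $g-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
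Let $S_j(r)=1+\sup S(W,P)$, the supremum being over all discrete $W$ of rank at
most $j$ and all cells $P$ of diameter at most $r$ on which
$\mu(W,\cdot)\ge1$. Thus $S_0=1$. We first prove a local estimate.

\smallskip
$(*)$ \emph{Let $W$ have rank $j\ge1$, let $\mu(W,\cdot)\ge1$ on $P$, and let
$u\ge1$. The points $m$ with $h(m)\ge u$ in a ball of radius $u$ contribute
$O(S_{j-1}(u))$ to $S(W,P)$.}
\smallskip

This is trivial for bounded $u$. For large $u$, it suffices to treat a ball
$\mathcal B$ of diameter $u/(4n)$ containing a point $m'$ with $h(m')\ge u$.
By Hadamard's inequality, the $w\in W$ with $\|\delta_{m'}w\|\le2^{u/(2n)}$
generate a group $W'$ of rank less than $j$. For $m\in\mathcal B$ and
$w\in W\setminus W'$ we have $\|\delta_mw\|\ge2^{u/(4n)}$. Hence
\[
S(W,P\cap\mathcal B)\le S(W',P\cap\mathcal B)+O(u^{n-1}2^{-u/(4n)})
\ll S_{j-1}(u),
\]
which proves $(*)$.

Let $r$ and $u$ now range over $1,2,4,\dots$. Split $P$ into the set where
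$h\le1$, the sets where $u\le h\le2u$ with $u<r$, and the set where $h\ge r$.
Lemma~\ref{cover} and $(*)$ give
\begin{equation}\label{rec}
S_j(r)\ll\sum_{u\le r}(r/u)^{\gcd(j,n)-1}S_{j-1}(u).
\end{equation}

We claim that $S_k(r)\ll r^{k-1}$. Suppose $k=1$. A group of rank one has
$\mu(W,m)\asymp2^{h(m)}$, and by Lemma~\ref{cover} only $O(u^{n-1})$ terms of
$S(W,P)$ have $h(m)\le u$. So $S_1(r)\ll1$. Suppose $k\ge2$. For $j<k$ we have
$\gcd(j,n)\le k-1$, and \eqref{rec} gives $S_j(r)\ll r^{k-3/2}$ by induction.
One more application gives $S_k(r)\ll r^{k-1}\sum_uu^{-1/2}\ll r^{k-1}$.

For $k<j<n$ we have $\gcd(j,n)\le k$, as $k$ is the largest proper divisor of
$n$. If $S_{j-1}(r)\ll r^{k-1}(\log2r)^e$, then \eqref{rec} gives
\[
S_j(r)\ll r^{k-1}(\log2r)^e\sum_{u\le r}(u/r)^{k-\gcd(j,n)}.
\]
The last sum is $O(\log2r)$ for $j=2k,\dots,(p-1)k$, and $O(1)$ otherwise.
Therefore $S_{n-1}(r)\ll r^{k-1}(\log2r)^{p-2}$.

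Finally, let $W$, $P$, $r$ be as in the proposition. The claim is trivial if
$\Delta<2$. Otherwise choose $u$ with $u\le\log_2\Delta<2u$, and cover $P$ by
$O((1+r/\ell)^{n-1})$ balls of radius $u$. Since $h=\log_2\Delta$ everywhere,
$(*)$ with $j=n$ completes the proof.
\end{proof}

We can now bound the sum in Proposition~\ref{poisson}.

\begin{lem}\label{tail}
In the setting of Proposition~\ref{poisson}, put $\ell=3+\log\Delta$ and
$r=\max\{0,\log_2(X^n/Z)\}$. For $K\ge1$,
\[
Z\sum_{\substack{\gamma\in\Lambda\\ \Nm(\gamma)\ge KZ}}
\frac{\Omega(\gamma)}{\prod_i(1+|\gamma_i|)}
\ll\frac ZX+K^{-1/n}(1+r/\ell)^{n-1}\Phi(\ell).
\]
\end{lem}

\begin{proof}
If $\prod_i\phi_{m_i}(\gamma_i)\ne0$, then $\gamma\in\Pi_m$ and
$\Nm(\gamma)\le2^{\tr m}\ll\prod_i(1+|\gamma_i|)$. By Lemma~\ref{boxes} the
left-hand side is
\begin{equation}\label{msum}
\ll\sum_{m\in\MM,\ s(m)\ge\log_2K}\frac{2^{-s(m)/n}}{\mu(m)},
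\end{equation}
and $\mu(m)\ge1$ in every term.

Put $A=(nJ-\log_2Z)/(n-1)$ and $P=\{m:\osc m\le A\}$, which may be empty. If
$m\in P$ is normalised by $s(m)=0$, then $nm_i\le\tr m+(n-1)A=nJ$. So
$\mu\ge1$ on $P$ by Lemma~\ref{boxes}. In each class modulo $\IZ\one$ the
terms of \eqref{msum} form a geometric progression. Hence the $m\in P$
contribute $\ll K^{-1/n}S(Z^{-1/n}\Lambda,P)$, and Proposition~\ref{orbit}
applies.

Put $\kappa=\log_2(Z/X)\ge0$. If $m\in\MM\setminus P$, then some $m_i$ exceeds
$A$, and the other coordinates add up to at most $s(m)+2\kappa$. There are
$O((1+s+\kappa)^{n-1})$ such $m$ with a given value $s(m)=s\ge0$. Together they
contribute $\ll(1+\kappa)^{n-1}\ll Z/X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=\mathcal T\Gamma^\perp$, $V=\vol B$, $Z=\nu V$ and
$X_0=\rho V^{1/n}/n$. Then $\Delta=1/\nu$, and
$\E(\Gamma,B)=\E(\Lambda^\perp,\mathcal T^{-1}B)$, where $\mathcal T^{-1}B$ is
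a unit cube. If $\|\gamma\|\le X_0$, then
$\|\mathcal T^{-1}\gamma\|_2<\rho T$. So \eqref{H} holds for all $X\le X_0$.
Let $X_1=\min\{X_0,Z\}$. Since $R\ge\ell$,
\begin{equation}\label{VX}
\frac V{X_1}\ll\frac{V^{1-1/n}}\rho+\Delta
\le\frac{V^{1-1/n}}\rho+F_n(\nu)R^{n-1}.
\end{equation}

If $X_1<2$, apply Lemma~\ref{boxes} with $X=X_0$ and
$2^{m_i}=\min\{1,Z^{1/n}\}/n$. It gives
$\#(\Gamma\cap B)\ll G(m)\ll V+\Delta$. Hence $\E(\Gamma,B)\ll V/X_1$, and we
are done.

Otherwise let $X=2^J$ be the largest power of $2$ not exceeding $X_1$. Every
non-zero $\gamma\in\Lambda$ with $\Omega(\gamma)\ne0$ has $\Nm(\gamma)\ge Z$.
So Proposition~\ref{poisson} and Lemma~\ref{tail} with $K=1$ give
\[
\E(\Gamma,B)\ll V/X+J^{n-1}\Delta^{1-1/n}+\Delta(1+r/\ell)^{n-1}\Phi(\ell).
\]
Here $r\le\log_2(\rho^n/\nu)\ll R$. Moreover $(n-1)J\le r+\log_2(Z/X)$, so that
$J^{n-1}\ll R^{n-1}+Z/X$. As $\Delta^{1-1/n}\ll F_n(\nu)$, the theorem follows
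from \eqref{VX}.
\end{proof}

\section{Lower bounds for the error term -- Proof of Theorem \ref{sharp}}

The error is large if the dual lattice has many points for which the product
$\pi(\gamma)=\prod_i\gamma_i$ is small and of a fixed sign. The idea of
averaging over boxes and controlling the sign by congruences appears in
Levin's work \cite{Le}.

\begin{lem}\label{lower}
Let $\Lambda_0$ be a lattice of determinant $\Delta$, let
$1\le K\le4^{-n}\Delta$, and let $Y\ge2$ be a power of $2$. Suppose
$\Nm(\gamma)\ge1$ for all $\gamma\in\Lambda_0$ with $0<\|\gamma\|\le Y^n$. Let
$\CC$ be a union of $z$ cosets of a sublattice of finite index in $\Lambda_0$.
Let $\NN_+$ and $\NN_-$ be the sums of $1/\Nm(\gamma)$ over
\begin{gather*}
\{\gamma\in\CC:0<\pi(\gamma)<K,\ 1/Y\le|\gamma_i|\le Y/2\text{ for all }i\},\\
\{\gamma\in\CC:-K<\pi(\gamma)<0,\ \|\gamma\|\le Y^n\},
\end{gather*}
respectively. Put $\Gamma=\Delta^{1/n}\Lambda_0^\perp$, $\ell=3+\log\Delta$
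and $\Sigma=(1+(\log Y)/\ell)^{n-1}\Phi(\ell)$. Then there is an aligned box
$B$ with side lengths in $[Y\Delta^{1/n},2Y\Delta^{1/n}]$ such that
\[
\NN_+\ll\NN_-+K^{-1/n}\Sigma
+z\Bigl(\frac{|\E(\Gamma,B)|}\Delta+1+\frac{(\log Y)^{n-1}}{\Delta^{1/n}}\Bigr).
\]
\end{lem}

\begin{proof}
We use Section~\ref{sec2} with $\Lambda=Y\Lambda_0$, $X=Z=Y^n$ and
$V=Y^n\Delta$, so that $\Gamma=V^{1/n}\Lambda^\perp$. Apply
Proposition~\ref{poisson} to the boxes $y+\prod_i\epsilon_i[0,t_i]$ with
$\epsilon_i=\pm1$. Multiply by $\epsilon_1\cdots\epsilon_n$, sum over the
signs, and average over $t_i\in[1,2]$. Up to a constant factor, the Fourier
transform of the box becomes
\[
e^{-2\pi\mathrm i\langle\gamma,y\rangle}\prod_i\frac{w(\gamma_i)}{\gamma_i},
\qquad w(\xi)=\int_1^2(1-\cos2\pi t\xi)\,dt .
\]
Here $0\le w(\xi)\ll\min\{1,|\xi|\}$, and $w(\xi)\ge\frac12$ for $|\xi|\ge1$.
To isolate a coset $\gamma'+\Lambda'$ in $Y\CC$, multiply by
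$e^{2\pi\mathrm i\langle\gamma',y\rangle}$ and average over representatives
$y$ of $\Lambda'^\perp/\Lambda^\perp$. This yields
\[
Z\biggl|\sum_{\gamma\in Y\CC\setminus\{0\}}
\frac{\Omega(\gamma)\prod_iw(\gamma_i)}{\pi(\gamma)}\biggr|
\ll z\Bigl(\frac{\sup_B|\E(\Gamma,B)|}\Delta+1
+\frac{(\log Y)^{n-1}}{\Delta^{1/n}}\Bigr),
\]
with $B$ ranging over the boxes in the statement. By Lemma~\ref{tail}, the
terms with $\Nm(\gamma)\ge KZ$ contribute $O(1+K^{-1/n}\Sigma)$ to the
left-hand side. The other negative terms contribute $O(\NN_-)$. If $\gamma/Y$
is counted by $\NN_+$, then $1\le|\gamma_i|\le X/2$, and
$\prod_i\phi_{m_i}(\gamma_i)\ne0$ implies $2^{\tr m}\le4^n\Nm(\gamma)\le V$.
Hence $\Omega(\gamma)=1$, and the other positive terms contribute $\gg\NN_+$.
\end{proof}

In our examples the factor $\ell^{k-1}$ comes from the units of a field of
degree $k$. The factor $(\log\ell)^{p-2}$ comes from a sequence of bases in
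which one vector is exchanged at a time. This device is modelled on the
parametric geometry of numbers of Schmidt and Summerer \cite{SS} and Roy
\cite{Ro}. We first describe the pattern of exchanges.

Let $D\ge1$. A \emph{move} on $\alpha\in\IZ^D$ raises one of its smallest
entries by a positive integer $\tau$. The \emph{budget} of $\alpha$ is
$(D+1)\min_i\alpha_i-\tr\alpha+D$. The move is \emph{legal} if $\tau$ is at
most the budget, and \emph{tight} if $\tau$ equals the budget.

\begin{lem}\label{game}
For large integers $M$ there is a sequence of legal moves from $0$ to
$(M,\dots,M)$ containing $\gg_D(\log M)^D$ tight moves that are applied to
entries of size at most $\sqrt M$.
\end{lem}

\begin{proof}
Suppose $j$ entries equal $h$, the others are at least $h+r$, and the budget is
at least $j$. Raising the $j$ entries by $1$ in turn is legal, and increases
the budget by $D+1-j$. So we can bring them all to $h+r$ by such unit steps.

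We claim that if the budget is exactly $j$ and $r$ is large, then we can bring
them to $h+r$ using $\gg_D(\log r)^j$ tight moves. When the $j$ entries have
reached a common value $h+x$, the budget is $j-1+\tau$, where
$\tau=1+(D+1-j)x$. If $x+\tau>r$, finish by unit steps. Otherwise raise one
entry by $\tau$. For $j=1$ this move is tight. For $j>1$ it leaves the budget
$j-1$, and by induction we bring the other $j-1$ entries to $h+x+\tau$, using
$\gg_D(\log\tau)^{j-1}$ tight moves if $\tau$ is large. Now repeat. The
successive values of $\tau$ are the powers of $D+2-j\ge2$, and all powers up to
$r/2$ occur. This proves the claim.

The budget of $0$ is $D$. Apply the claim with $j=D$ and
$r=\lfloor\sqrt M\rfloor$, and finish by unit steps.
\end{proof}

\begin{lem}\label{group}
There is $c=c(n)>0$ with the following property. For $K\ge1$ and
$Y\ge Y_0(n,K)$ there are a discrete subgroup $W\subseteq\IR^n$ of rank $n-k$
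and covolume at most $Y^{1/2}$, and a union $\CC$ of $O_{n,K}(1)$ cosets of a
subgroup of finite index in $W$, such that:
\begin{enumerate}
\item every $w\in W$ with $0<\|w\|\le2Y^n$ has $\Nm(w)\ge2$, and if moreover
$w\in\CC$ and $\pi(w)<0$, then $\Nm(w)\ge2K$;
\item at least $c\,\Phi(\log Y)$ points $w\in\CC$ satisfy $0<\pi(w)\le1/c$ and
$Y^{-2/3}\le|w_i|\le Y^{2/3}$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a totally real field of degree $k$, with ring of integers $\OO$,
embeddings $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_k$ and norm
$\mathrm N$. By Dirichlet's unit theorem, $\gg(\log Y)^{k-1}$ units have all
their conjugates in $[Y^{-1/2},Y^{1/2}]$. Call these units \emph{good}.

Let $Q\ge2$ be an integer. It suffices to obtain (1) with the bounds
$\Nm(w)\gg1$ and $\Nm(w)\gg Q$, since we can then enlarge $W$ by a constant
factor and take $Q$ large in terms of $K$. Below, $o(1)$ refers to
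$Y\to\infty$ with $Q$ fixed, and implied constants do not depend on $Q$.

If $p=2$, take
$\CC=W=\{(\sigma_1\xi,\sigma_1\xi,\dots,\sigma_k\xi,\sigma_k\xi):\xi\in\OO\}$.
Then $\pi(w)=\mathrm N(\xi)^2$, and the good units give (2). From now on $p$
is odd, so $k$ is odd too. Put $D=p-2$.

\smallskip
(i) \emph{The bases.} Choose $\eta_0\in\OO$ with $\eta_0\equiv1\bmod Q$,
$\eta_0>1$, and $|\sigma_l\eta_0|<1$ for $l\ge2$. A suitable unit will do if
$k>1$, and $Q+1$ if $k=1$. Put $\eta=\eta_0^M$ and $b=\eta^2$, where $M$ is
the least positive integer with $b^M\ge Y^{2n^2}$. Then
$\log M\asymp\log\log Y$ and $b^{\sqrt M}=Y^{o(1)}$. The number
$\varepsilon=\max\{1/\eta,|\sigma_2\eta|,\dots,|\sigma_k\eta|\}$ is
exponentially small in $M$.

Take the moves of Lemma~\ref{game}, numbered $s=1,\dots,s_*$, where
$s_*\le DM$. Suppose move $s$ raises entry $i_s$ from $h_s$ to $h_s+\tau_s$
and produces $\alpha^s$. Put $\alpha^0=0$, $h_0=i_0=0$, and
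\[
A_s=\tr\alpha^s-D,\qquad q_s=h_s+A_s .
\]
The $h_s$ are non-decreasing, and the integers $A_s$ and $q_s$ are strictly
increasing. Legality means that
\begin{equation}\label{legal}
A_s\le(p-1)h_s,
\end{equation}
with equality for tight moves. The inequality also holds for $s=0$.

We define bases $x^s_0,\dots,x^s_D$ of $\OO^{p-1}$ of determinant $\pm1$,
starting from the standard basis $x^0_j=e_j$. At step $s$, with $i=i_s$ and
$c_s=\eta^{2\tau_s}+\eta$, put
\[
x^s_0=x^{s-1}_i,\qquad x^s_i=c_sx^{s-1}_i-x^{s-1}_0,
\]
and keep the other vectors. Write $v_s=x_0^s$, and call
$x_1^{s_*},\dots,x_D^{s_*}$ the \emph{final} vectors. Each $x_i^s$ with
$i\ge1$ is either final or equal to $v_{s'}$ for some $s'>s$. Let $L$ be the
linear form on $\IR^{p-1}$ that vanishes on the final vectors and has
$L(v_{s_*})=b^{-A_{s_*}}$.

We have $c_s=b^{\tau_s}(1+O(\varepsilon))$. Forward induction on $s$ gives the
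first two of the relations
\begin{equation}\label{sizes}
\begin{gathered}
x_i^s=b^{\alpha_i^s}(e_i+o(1))\quad(i\ge1),\qquad
v_s=b^{h_s}(e_{i_s}+o(1)),\\
L(v_s)=b^{-A_s}(1+o(1)).
\end{gathered}
\end{equation}
Backward induction, using $v_{s-1}=c_sv_s-x^s_{i_s}$, gives the third. In both
inductions each step adds a relative error $O(\varepsilon)$, and
$s_*\varepsilon=o(1)$. For $l\ge2$ we have $\sigma_lc_s=O(\varepsilon)$. Hence
the matrix $(\sigma_lx_0^s,\dots,\sigma_lx_D^s)$ is within $o(1)$ of a signed
permutation matrix, which does not depend on $l\ge2$.

\smallskip
(ii) \emph{Counting by height.} Let $q_0\le q\le M$, and let $s$ be maximal
with $q_s\le q$. Put
\[
|v|_q=b^{-q/p}\max\{\|v\|,b^q|L(v)|\},\qquad
H_q(v)=|v|_q\prod_{l\ge2}\|\sigma_lv\| .
\]
By \eqref{sizes} we have $|v_s|_q\asymp b^{q-A_s-q/p}$, and
$|x_i^s|_q\asymp b^{\alpha^s_i-q/p}$ for $i\ge1$. The product of these $p-1$
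numbers is $\asymp b^{D+q/p}$. So is the determinant of the map
$y\mapsto b^{-q/p}(b^qL(y),y_1,\dots,y_D)$, because $L(e_0)\asymp b^D$.
Cramer's rule therefore shows that $v=\sum_j\xi_jx_j^s$ satisfies
$|v|_q\gg\max_j|\xi_j|\,|x_j^s|_q$. Also $\|\sigma_lv\|\asymp\|\sigma_l\xi\|$
for $l\ge2$.

By \eqref{legal} we have $h_{s'}\ge q_{s'}/p$, and then \eqref{sizes} gives
$|v_{s'}|_q\gg b^{|q-q_{s'}|/p}$ for every $s'$. A final vector $x$ has
$|x|_q\gg b^{M-M/p}$. Since the $q_{s'}$ are distinct integers, all
$|x_j^s|_q$ are $\gg1$, and all but at most one are $\gg b^{1/(2p)}$.

Call $v\in\OO^{p-1}\setminus\{0\}$ \emph{special} if it is an $\OO$-multiple
of a member of one of our bases. We conclude that
\[
H_q(v)\gg\prod_{l}\|\sigma_l\xi\|\ge1\ \text{ for all }v\ne0,\qquad
H_q(v)\gg b^{1/(2p)}\ \text{ for non-special }v.
\]
If $H_q(v)\le y$, then after multiplication by a unit all $\|\sigma_l\xi\|$
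are $O(y^{1/k})$. So there are $O(y^{p-1})$ such $v$ up to units.

Call $v\ne0$ \emph{short} if $\prod_l\|\sigma_lv\|\le b^{M/p-1}$, and define
$H(v)\ge0$ by
\[
H(v)^p=|L(v)|\,\|v\|^{p-1}\prod_{l\ge2}\|\sigma_lv\|^p .
\]
For short $v$, the bound $H_M(v)\gg1$ forces $b^M|L(v)|>\|v\|$. On the other
hand $b^{q_0}|L(v)|\ll\|v\|$. Hence $b^q|L(v)|\asymp\|v\|$ for some $q$ in a
fixed set of $O(M\log b)$ points of $[q_0,M]$, and then $H(v)\asymp H_q(v)$.
Dyadic summation over the short non-special $v$, up to units, gives
\begin{equation}\label{small}
\sum_vH(v)^{1/2-p}\ll M(\log b)\,b^{-1/(4p)}=o(1).
\end{equation}

\smallskip
(iii) \emph{The embedding.} We choose linear forms $L_{l,i}$ on $\IR^{p-1}$
for $1\le l\le k$ and $1\le i\le p$. Let $L_{1,1}=L$, and let all coefficients
of the other forms be independent and uniformly distributed in $[1,2]$. Put
$\iota(v)=(L_{l,i}(\sigma_lv))_{l,i}\in\IR^n$. For $\vartheta=1-1/(2p)$, each
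random form satisfies $\mathbb E|L_{l,i}(y)|^{-\vartheta}\ll\|y\|^{-\vartheta}$.
Thus $\mathbb E\Nm(\iota(v))^{-\vartheta}\ll H(v)^{1/2-p}$. By \eqref{small}
and Markov's inequality, with probability $1-o(1)$ all short non-special $v$
have $\Nm(\iota(v))\ge Q$. With probability at least $\frac12$ we have
$|\det(L_{l,2},\dots,L_{l,p})|\gg1$ for all $l$. Fix forms with both
properties, and let $W=\iota(\OO^{p-1})$.

Then $\|\iota(v)\|\gg\max_l\|\sigma_lv\|$. So $W$ is discrete of rank $n-k$,
and $0<\|\iota(v)\|\le2Y^n$ implies that $v$ is short. The covolume of $W$ is
$\ll b^{Dn}=Y^{o(1)}$. Let $\chi(v)$ be the sum of the coordinates of $v$, and
put
\[
\CC=\{\iota(v):\mathrm N(\chi(v))\equiv1\bmod Q\}.
\]
This is a union of at most $Q^n$ cosets of $QW$. Since $c_s\equiv2\bmod Q$,
all our basis vectors have $\chi\equiv1\bmod Q$.

Multiples of final vectors are not short. So a short special vector has the
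form $\xi v_s$, and $\pi(\iota(\xi v_s))=\mathrm N(\xi)^p\pi(\iota(v_s))$. By
(i), the coordinates of $\iota(v_s)$ with $l=1$ are positive. The other
coordinates have a common sign, and their number $p(k-1)$ is even. Hence
\[
0<\pi(\iota(v_s))\asymp b^{(p-1)h_s-A_s}\ge1 .
\]
If $\iota(\xi v_s)\in\CC$ has negative product, then $\mathrm N(\xi)\le1-Q$.
This proves (1).

For (2) take the points $\iota(\xi v_s)$, where $\xi$ is a good unit and $s$ is
a tight move with $h_s\le\sqrt M$. The coordinates of $\iota(v_s)$ have size
$Y^{o(1)}$. The points are distinct, because
$\|\xi v_s\|/|L(\xi v_s)|\sim b^{q_s}$ determines $s$. Their number is
$\gg(\log Y)^{k-1}(\log M)^{p-2}\gg\Phi(\log Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose $n\ge3$. Fix a large $K$, and let $Y$ be the power of $2$ with
$Y\le\Delta^{1/(nk+1)}<2Y$. Take $W$ and $\CC$ from Lemma~\ref{group}. Complete
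$W$ to a lattice of determinant $\Delta$ by $k$ vectors of equal length,
orthogonal to each other and to $W$. Add their integer span to $\CC$. Their
length is at least $Y^{n+1/(2k)}$, so no new point has $\|\gamma\|\le2Y^n$.

Almost every element of $\mathrm{SL}_n(\IR)$ maps this lattice to a weakly
admissible one. Choose such an element very close to the identity, and let
$\Lambda_0$ be the image. Then Lemma~\ref{lower} applies with $\NN_-=0$ and
$\NN_+\gg\Phi(\ell)\asymp\Sigma$, where the constants do not depend on $K$.
Since $n\ge3$, we have $\Phi(\ell)\to\infty$. For $K$ large in terms of $n$,
and all large $\Delta$, we obtain a box $B$ with $T\le2$ and
\begin{equation}\label{goal}
|\E(\Gamma,B)|\gg\Delta\Phi(\ell).
\end{equation}
For $n=2$ we get \eqref{goal} from \eqref{abc} below, with $a\asymp\Delta$ and
$Y\asymp\Delta^C$ for a large constant $C$.

In both cases define $\rho$ by $\rho T=Y^n\Delta^{-1/n}$, where
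$\Delta=\det\Lambda_0$. Then $\rho\to\infty$. As
$\Gamma^\perp=\Delta^{-1/n}\Lambda_0$, we have $\nu\asymp1/\Delta$. Moreover
$R\asymp\log Y\asymp\ell$ and $(\vol B)^{1-1/n}/\rho\asymp\Delta/Y$. The
theorem follows from \eqref{goal}.
\end{proof}

\section{Admissible lattices -- Proof of Theorem \ref{periodic}}

We identify a totally real field of degree $n$ with its image in $\IR^n$ under
its embeddings $\sigma_1,\dots,\sigma_n$, so that $\pi$ is the norm. Full
modules and their duals are then admissible lattices. Each $\Lambda_0$ below is
a dilate of such a module with $\Nm(\Lambda_0)=1$. Hence the lattice $\Gamma$
of Lemma~\ref{lower} has $\nu=1/\Delta$. Given $t\ge\Delta^C$, we let $Y$ be
the power of $2$ with $t\le Y\Delta^{1/n}<2t$.

Apart from the case $n=4$, we use polynomials of the kind introduced by
Cassels \cite{Ca} and by Ankeny, Brauer and Chowla \cite{ABC}; see also
Shapira \cite{Sh}. Let $a$ be large, let $a_1,\dots,a_n$ be integers with
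$|a_i-a_j|\asymp a$ for $i\ne j$, and put
\[
f(x)=(x-a_1)\cdots(x-a_n)+(-1)^n .
\]
Then $f$ has real roots $\theta_j$ with $|\theta_j-a_j|\asymp a^{1-n}$. It is
irreducible, since a non-constant monic factor not vanishing at $\theta_j$
would have size $\gg a$ at $a_j$, whereas $f(a_j)=\pm1$. Let $\theta$ be a
root, with $\sigma_j\theta=\theta_j$. The lattice $\IZ[\theta]$ has determinant
$\asymp a^{n(n-1)/2}$. The numbers $\epsilon_i=\theta-a_i$ are units of norm
$1$ with product $(-1)^{n+1}$, and
\begin{equation}\label{units}
|\sigma_i\epsilon_i|\asymp a^{1-n},\qquad
|\sigma_j\epsilon_i|\asymp a\quad(j\ne i).
\end{equation}
Let $U$ be the group they generate. Its logarithmic image, divided by
$\log a$, tends to a fixed lattice in the hyperplane $\tr m=0$. Put
$\Theta=(\log Y/\log a)^{n-1}$, where $Y\ge a$. Then $\gg\Theta$ elements of
$U$ have all conjugates of modulus in $[Y^{-1/2},Y^{1/2}]$. Moreover, the
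$U$-orbit of a vector $\gamma$ with $\Nm(\gamma)\ge1$ has $O(\Theta)$ points of
maximum norm at most $Y^n$.

\begin{lem}\label{newton}
Let $\gamma\in\IZ[\theta]$ be non-zero. After multiplying $\gamma$ by an
element of $U$ and renumbering the $a_i$, we have
\[
\gamma=\sum_{l=1}^nc_l\,\epsilon_1\cdots\epsilon_{l-1},\qquad
c_l\in\IZ,\qquad|c_l|\,a^{y_l}\ll\Nm(\gamma)^{1/n},
\]
where, for some $1\ge x_1\ge\dots\ge x_n\ge0$,
\[
y_l=l-1+nx_l-\tr x=\sum_{j<l}(1-x_j+x_l)+\sum_{j>l}(x_l-x_j).
\]
\end{lem}

\begin{proof}
We can arrange that
$|\sigma_j\gamma|=\Nm(\gamma)^{1/n}\prod_i|\sigma_j\epsilon_i|^{x_i}$ for all
$j$, with $x$ as stated. Multiply the $j$-th coordinate of $\IR^n$ by
$a^{nx_j-\tr x}$ for each $j$. This map has determinant $1$. By \eqref{units}
it sends $\gamma$ to a vector of length $\asymp\Nm(\gamma)^{1/n}$, and
$\epsilon_1\cdots\epsilon_{l-1}$ to one of length $\asymp a^{y_l}$. These $n$
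products form a basis of $\IZ[\theta]$, and
$\prod_la^{y_l}=a^{n(n-1)/2}\asymp\det\IZ[\theta]$. Now apply Cramer's rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
(i) \emph{The cases $n=2$ and $n\ge5$.} Take $a_i=ia$ with a large integer
$a$, and let $\Lambda_0=\IZ[\theta]$ and $K=\sqrt a$. In Lemma~\ref{newton} we
have $y_l\ge x_l-x_{l'}$ and $y_{l'}\ge1-x_l+x_{l'}$ for $l<l'$. So
$\Nm(\gamma)\gg a^{n/2}$ if two of the $c_l$ are non-zero. Hence
$\Nm(\gamma)<K$ implies $\gamma\in cU$ with $c\in\IZ$, and then
$\pi(\gamma)=c^n$.

For even $n$ take $\CC=\Lambda_0$. For odd $n$, the assignment
$\theta\mapsto1$ defines a ring homomorphism $\IZ[\theta]\to\IZ/a\IZ$, and we
let $\CC$ be the preimage of $1$. In both cases $U\subseteq\CC$, $\NN_-=0$ and
$\NN_+\gg\Theta$. If $a$ and $\log Y/\log a$ are large enough,
Lemma~\ref{lower} gives
\begin{equation}\label{abc}
|\E(\Gamma,B)|\gg\Delta\Bigl(\frac{\log Y}\ell\Bigr)^{n-1}.
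\end{equation}
This is the claim, since $\Phi=1$ for $n=2$.

\smallskip
(ii) \emph{The case $n=4$.} Let $\OO$ be the ring of integers of
$\mathbb Q(\sqrt5)$, let $\eta_0=(3+\sqrt5)/2$, and let $\eta$ be a large
power of $\eta_0$. Put $\theta=\sqrt{\eta^2+1}$. Then $\theta+\eta$ and
$\theta+1$ are units. We have $\theta\notin\OO$, as otherwise $\theta+\eta$
would have norm of size $\asymp\eta$. So $\Lambda_0=\OO[\theta]$ is a totally
real quartic order with $\Delta\asymp\eta$. The logarithmic vectors of
$\eta_0$, $\theta+\eta$ and $\theta+1$ are
\[
(1,1,-1,-1)\log\eta_0,\quad(1,-1,0,0)\log\eta+O(1),\quad
(1,1,0,-2)\log\eta+O(1).
\]
Let $\CC=\{\gamma\in\Lambda_0:\pi(\gamma)\equiv1\bmod Q\}$ and $K=Q-1$, so that
$\NN_-=0$ and $z\le Q^4$. The group generated by the squares of the three
units gives $\NN_+\gg(\log Y)^3/\ell^2\asymp\Sigma$, uniformly in $Q$. For a
large constant $Q$, Lemma~\ref{lower} yields $|\E(\Gamma,B)|\gg\Delta\Sigma$,
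as required.

\smallskip
(iii) \emph{The case $n=3$.} Let $Q=2^{j_0}$ be large and fixed. Put
$d_j=2^{3^j}$ and $z_j=d_j\sum_{i=0}^j1/d_i$. Then $z_j$ is odd, and
$z_j\equiv1\bmod Q$ for $j\ge j_0$. Let $M$ be large, $a=d_M$ and $r_1=z_M$.
Call a pair of non-zero integers $(c,d)$ \emph{exceptional for} $r$ if
\[
c+dr\equiv0\bmod a,\qquad|c|\,|d|^{3/2}<\kappa a,\qquad
\text{where }\kappa=1/(20Q).
\]
Each $d>0$ occurs for at most $2\kappa ad^{-3/2}$ residues $r$ modulo $a$. So
fewer than $6\kappa a$ residues have an exceptional pair. As
$12\kappa a<a/Q$, we can choose $r_2,r_3\equiv1\bmod Q$ without exceptional
pairs such that $r_1r_2r_3\equiv1\bmod Qa$.

Let $(c,d)$ be exceptional for $r_1$, with $d>0$ and $c+dr_1=az'$. Then $d<a$
and $0<|r_1/a-z'/d|<\kappa d^{-5/2}$. Let $j\le M$ be minimal with
$4d\le d_j^2$. Then $d_j\le8d^{3/2}$ and
$|r_1/a-z_j/d_j|\le2d_j^{-3}\le1/(2dd_j)$. If $z'/d\ne z_j/d_j$, it would
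follow that $|r_1/a-z'/d|\ge1/(2dd_j)\ge d^{-5/2}/16$, which is false. So every
exceptional pair for $r_1$ is a multiple of some $(-b_j,d_j)$ with $j<M$,
where $b_j=d_jr_1-az_j\in[a/d_j^2,2a/d_j^2]$.

Choose $a_i\equiv-r_i\bmod Qa$ with $2iQa\le a_i<(2i+1)Qa$. The constants in
\eqref{units} and Lemma~\ref{newton} now depend on $Q$. For large $M$, those
in the two counts involving $\Theta$ do not. The assignment $\theta\mapsto0$
defines a ring homomorphism $\chi:\IZ[\theta]\to\IZ/Qa\IZ$ with
$\chi(\epsilon_i)=r_i$. Let $I$ be the ideal of index $a$ on which
$\chi\equiv0\bmod a$, and let $\CC=\chi^{-1}(-a)\subseteq I$. Both sets are
invariant under $U$. Put $\beta_j=b_j-d_j\epsilon_1\in I$ for $j<M$. Then
$\beta_j\in\CC$ for $j\ge j_0$. The identity
$\pi(c+d\epsilon_1)=d^3+\prod_i(c+d(a_i-a_1))$ shows that
$0<\pi(\beta_j)\asymp Q^2a^3$, with absolute constants.

Apply Lemma~\ref{newton} to a non-zero $\gamma\in I$. We have $y_1+y_2+y_3=3$,
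and each of $y_1+2y_2$, $y_2+2y_3$, $y_3+2y_1$ is at least $2$. There are
three possibilities.
\begin{itemize}
\item Exactly one $c_l$ is non-zero. Then $\gamma\in cU$ with $a\mid c$.
\item All three are non-zero. Then $\Nm(\gamma)\gg_Q|c_1c_2c_3|a^3$.
\item Exactly two are non-zero. As $\epsilon_1\epsilon_2\epsilon_3=1$, we get
$\gamma\in(c+d\epsilon_i)U$ with $cd\ne0$, $c+dr_i\equiv0\bmod a$ and
$\Nm(\gamma)\gg_Q|c|d^2a^2$. Unless $(c,d)$ is exceptional, the last
expression is at least $\kappa|d|^{1/2}a^3$.
\end{itemize}
Hence $\Nm(I)\asymp_Qa^3$. Moreover, apart from $O_{Q,K}(1)$ orbits, every
$\gamma\in I$ with $\Nm(\gamma)<K\Nm(I)$ lies in an orbit $e\beta_jU$ with
$e\in\IZ$ and $j_0\le j<M$. Such an orbit meets $\CC$ only if
$e\equiv1\bmod Q$. For $j\le M/2$ the conjugates of $\beta_j$ have size
$a^{1+o(1)}$ as $M\to\infty$, so these $\beta_j$ lie in distinct orbits.

Dilate $I$ and $\CC$ by $\Nm(I)^{-1/3}$. This gives a lattice $\Lambda_0$ with
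$\Delta\asymp_Qa$. Put $\omega=\Nm(I)/(Q^2a^3)\asymp_Q1$. With absolute
implied constants we obtain
\[
\NN_+\gg\omega M\Theta,\qquad
\NN_-\ll\bigl(\omega Q^{-3}M+O_{Q,K}(1)\bigr)\Theta,\qquad
\Sigma\asymp M\Theta .
\]
Choose first $Q$ and then $K$ large. For all large $M$, Lemma~\ref{lower}
gives $|\E(\Gamma,B)|\gg\Delta\Sigma\asymp F_3(\nu)(\log t)^2$.
\end{proof}

\end{document}
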